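\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\bin}{\mathrm{bin}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Normal Approximation of Completely Positive Maps and Operational Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when the normal unital completely positive maps from a von Neumann algebra $N$ to a von Neumann algebra $M$ are point-ultraweakly dense among all unital completely positive maps. This happens precisely when $M$ is injective or $N$ is subhomogeneous. The same condition characterizes equality of the normal and binormal tensor norms of Effros and Lance. No exactness, separability or embeddability assumption is made.

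It follows that a factor is injective if and only if every unital completely positive map on it is approximately inner. It also follows that a von Neumann algebra and its commutant are operationally C*-independent, in the sense of R\'edei and Summers, if and only if the algebra is an injective factor. For such pairs this answers R\'edei's question of how operational independence is related to statistical independence and to independence in the product sense. An example shows that testing normal maps alone does not detect injectivity.
\end{abstract}

\section{Introduction}

Our purpose is to find out when an arbitrary quantum operation can be approximated by normal ones, and to use the answer to decide when a quantum system is operationally independent of its complement. Both questions lead to injectivity of a von Neumann algebra. That injectivity is sufficient is well known. We prove that it is necessary.

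We assume the basic theory of von Neumann algebras, for which we refer to Takesaki \cite{tak}. The facts about completely positive maps and tensor products that we use without comment are in Brown and Ozawa \cite{bo}. Throughout, `ucp' means unital completely positive, $\odot$ is the algebraic tensor product, and $\Mat_{n}$ is the algebra of $n\times n$ matrices, with normalized trace $\tr$. Unless stated otherwise, maps into a von Neumann algebra carry the topology of pointwise ultraweak convergence.

\subsection{Independence of Subsystems}

Consider two subsystems, described by unital C*-subalgebras $A_{1},A_{2}$ of a C*-algebra $A$. The pair is \textbf{C*-independent}, or statistically independent, if any two states of $A_{1}$ and $A_{2}$ have a common extension to a state of $A$. A commuting pair is \textbf{C*-independent in the product sense} if multiplication extends to an isomorphism $A_{1}\otimes_{\min}A_{2}\cong C^{*}(A_{1},A_{2})$. These notions are reviewed in \cite{sum}.

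R\'edei and Summers \cite{rs} replaced states by operations. The pair is \textbf{operationally C*-independent in $A$} if any two ucp maps $T_{i}:A_{i}\to A_{i}$ have a common ucp extension $T:A\to A$. It is so \textbf{in the product sense} if $T$ can be chosen to satisfy $T(xy)=T(x)T(y)$ for $x\in A_{1}$, $y\in A_{2}$, and to be faithful when $T_{1}$ and $T_{2}$ are faithful. For von Neumann algebras there are W*-versions, in which all maps are normal.

For commuting algebras on a separable Hilbert space, R\'edei and Summers showed that the two C*-notions `in the product sense' agree when $A=C^{*}(A_{1},A_{2})$. Plain operational C*-independence lies between these and C*-independence. R\'edei \cite{red} raised the problem of determining the logical relations among the independence notions, and Gyenis and R\'edei \cite{gr} record that some of them remain open. Note that ucp maps always tensorize on $A_{1}\otimes_{\max}A_{2}$. For general C*-algebras, operational independence therefore does not force the minimal tensor norm.

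The pair that concerns us is a von Neumann algebra $M\subseteq\Bd(\Hs)$ together with its commutant $M'$. In quantum field theory such a pair describes a region and its causal complement when Haag duality holds. The pair $(M,M')$ is C*-independent exactly when $M$ is a factor \cite{sum}, and C*-independent in the product sense exactly when $M$ is an injective factor \cite{el,con}. The question is which factors are operationally independent of their commutant.

\subsection{Normal and Inner Approximation}

Every state of a von Neumann algebra is a weak* limit of normal states. We call a ucp map $N\to M$ between von Neumann algebras \textbf{approximately normal} if it is a limit of normal ucp maps $N\to M$. A map on $M$ is \textbf{inner} if it has the form
\begin{equation}
x\mapsto\sum_{i=1}^{p}a_{i}^{*}xa_{i},\qquad a_{i}\in M,\quad\sum_{i=1}^{p}a_{i}^{*}a_{i}=1,
\end{equation}
and \textbf{approximately inner} if it is a limit of inner maps. The approximately inner maps are the operations on $M$ that are compatible with the identity operation on $M'$ (Lemma \ref{lem:inner}).

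Approximately inner completely positive maps were studied by Mingo \cite{min} and by Anantharaman-Delaroche and Havet \cite{adh}. On an injective factor every ucp map is approximately inner; see Magajna \cite[Theorem 2.1]{mag}. Chatterjee and Smith \cite{cs} treated the corresponding approximation of complete contractions. In that setting the necessity of injectivity follows from Haagerup's comparison of the completely bounded and decomposable norms \cite{haa2}. This comparison gives no information about ucp maps, for which both norms equal one.

There is also a formulation in terms of two norms on $N\odot M$ introduced by Effros and Lance \cite{el}. The norm $\|\cdot\|_{\nor}$ is the supremum over all commuting pairs of representations of $N$ and $M$ in which the representation of $M$ is normal. For $\|\cdot\|_{\bin}$ both are required to be normal. Thus $\min\leq\bin\leq\nor\leq\max$. Junge and Pisier \cite{jp} proved that $\min\neq\max$ on $\Bd(\ell^{2})\odot\Bd(\ell^{2})$, whereas $\min=\nor$ whenever $M$ is injective \cite{el}.

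Suppose that $M$ is finite and embeds in a tracial ultraproduct of matrix algebras. Then the quotient map followed by the conditional expectation is a natural candidate for a map $\prod_{k}\Mat_{n_{k}}\to M$ that is not approximately normal. Such embeddings need not exist \cite{mip}, so the general case requires a different source of maps.

The closest earlier work is that of Roydor \cite{roy} on C*-algebras with the local lifting property. Among other things he proves that an exact C*-algebra with this property is nuclear, a result also obtained by Awazu (see \cite[Section 1]{roy}). Using a construction of Berendschot and Vaes, Roydor couples a non-nuclear C*-algebra to a group von Neumann algebra, twists the coupling by representations of a free group, and passes to finite quotients. Section 3 has the same three steps, with a more elementary coupling. The additional ingredient is an estimate that holds in every tracial von Neumann algebra (Lemma \ref{lem:bound}). It tells us which twist to choose, and makes exactness unnecessary.

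\subsection{Main Results}

Recall that an algebra is \textbf{subhomogeneous} if there is a finite bound on the dimensions of its irreducible representations.

\begin{theorem}\label{thm:A}
For von Neumann algebras $N$ and $M$, the following are equivalent:
\begin{enumerate}
\item Every ucp map $N\to M$ is approximately normal.
\item The norms $\nor$ and $\bin$ agree on $N\odot M$.
\item $M$ is injective or $N$ is subhomogeneous.
\end{enumerate}
In particular, $M$ is injective if and only if $\nor=\min$ on $\Bd(\ell^{2})\odot M$.
\end{theorem}

\begin{theorem}\label{thm:B}
For a von Neumann algebra $M\subseteq\Bd(\Hs)$, the following are equivalent:
\begin{enumerate}
\item $M$ is an injective factor.
\item $(M,M')$ is C*-independent in the product sense.
\item $(M,M')$ is operationally C*-independent in $C^{*}(M,M')$ in the product sense.
\item $(M,M')$ is operationally C*-independent in $C^{*}(M,M')$.
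\item $(M,M')$ is operationally C*-independent in $\Bd(\Hs)$.
\item Every ucp map $M\to M$ is approximately inner.
\end{enumerate}
\end{theorem}

The new implications are those that end in condition (3) of Theorem \ref{thm:A}, and those that lead from (4), (5) or (6) back to (1) in Theorem \ref{thm:B}. Corollary \ref{cor:pairs} covers some further commuting pairs. We do not settle R\'edei's problem for arbitrary commuting pairs of von Neumann algebras.

Section 2 reduces Theorem \ref{thm:A} to the case where $N$ is a product of matrix algebras and $M$ has a faithful normal tracial state. Section 3 treats that case and completes the proof. Section 4 is about independence. It contains the proof of Theorem \ref{thm:B}, followed by a discussion of what changes if only normal operations are admitted.

\section{Approximately Normal Maps}

This section contains the reductions, which use standard techniques. In Subsection 2.1 we simplify the domain of our maps, and in Subsection 2.2 their range.

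\subsection{Products of Matrix Algebras}

By a \textbf{matrix product} we mean a von Neumann algebra $B=\prod_{k\geq1}B_{k}$, where each $B_{k}$ is a full matrix algebra. We write $1_{k}$ for the unit of $B_{k}$, seen as a central projection of $B$.

\begin{definition}
A von Neumann algebra $M$ has \textbf{property (NA)} if every ucp map from a matrix product into $M$ is approximately normal.
\end{definition}

For a ucp map $T:N\to M\subseteq\Bd(\Hs)$, define
\begin{equation}
T\times\id:N\odot M'\to\Bd(\Hs),\qquad b\otimes y\mapsto T(b)y.
\end{equation}
The map $T$ is \textbf{weakly nuclear} if it is a limit of compositions of ucp maps $N\to\Mat_{d}\to M$. By \cite[Theorem 3.8.5]{bo}, this is the case if and only if $T\times\id$ is continuous for the minimal norm.

Let $S:B\to M$ be a normal ucp map on a matrix product, and let $S_{k}$ be its restriction to $B_{k}$. Each $S_{k}\times\id$ is completely positive on the C*-algebra $B_{k}\otimes M'$, and $\sum_{k}S(1_{k})=1$. Hence $S\times\id$ extends to a ucp map on $B\otimes_{\min}M'$, given by the strongly convergent sum
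\begin{equation}\label{eq:sum}
(S\times\id)(z)=\sum_{k}(S_{k}\times\id)(z_{k}),
\end{equation}
where $z_{k}\in B_{k}\otimes M'$ is the $k$-th component of $z$.

\begin{lemma}\end{lemma}
\begin{lemma}\label{lem:nuclear}
Let $T:N\to M\subseteq\Bd(\Hs)$ be a ucp map.
\begin{enumerate}
\item If $T$ is weakly nuclear, then it is approximately normal.
\item If $N$ is a matrix product, then $T$ is approximately normal if and only if $T\times\id$ is contractive for the minimal norm.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to approximate a ucp map $\alpha:N\to\Mat_{d}$. Completely positive maps $N\to\Mat_{d}$ correspond to positive functionals on $\Mat_{d}(N)$, and normal maps to normal functionals. So $\alpha$ is a limit of normal completely positive maps $\alpha_{i}$. Since $\alpha_{i}(1)\to1$ in norm, conjugation by $\alpha_{i}(1)^{-1/2}$ makes these maps unital without changing the limit.

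In (2), necessity follows from (\ref{eq:sum}) by taking limits. Sufficiency follows from (1) and the quoted criterion for weak nuclearity.
\end{proof}

\begin{lemma}\label{lem:retract}
Suppose that $N$ is not subhomogeneous. For every matrix product $B$ there are a normal, possibly non-unital, $*$-homomorphism $\iota:B\to N$ and a ucp map $E:N\to B$ with $E\circ\iota=\id$. If every ucp map $N\to M$ is approximately normal, then $M$ has property (NA).
\end{lemma}

\begin{proof}
By the type decomposition, $N$ contains mutually orthogonal copies of the algebras $B_{k}$; see \cite{was} or the proof of \cite[Proposition 2.4.9]{bo}. Their sum defines an injective normal $*$-homomorphism $\iota$. Put $e=\iota(1)$. As $B$ is injective, $\iota^{-1}$ extends to a ucp map $E_{0}:eNe\to B$. Define $E(x)=E_{0}(exe)$.

Choose a normal state $\omega$ of $B$ and put $\iota'(b)=\iota(b)+\omega(b)(1-e)$. This is a normal ucp map with $E\circ\iota'=\id$. If $T:B\to M$ is ucp and $T\circ E$ is approximately normal, then so is $T=T\circ E\circ\iota'$.
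\end{proof}

\subsection{Reduction to the Tracial Case}

We call a von Neumann algebra \textbf{tracial} if it is equipped with a faithful normal tracial state. The reduction passes through the continuous decomposition, as is usual for characterizations of injectivity (compare \cite{con,haa2}).

\begin{lemma}\label{lem:perm}
Let $M$ have property (NA). Let $\alpha:P\to M$ be ucp, and let $\beta_{j}:M\to P$ be normal ucp maps with $\beta_{j}\circ\alpha\to\id_{P}$. Then $P$ has property (NA). In particular, so does every nonzero corner $eMe$.
\end{lemma}

\begin{proof}
Let $T$ be a ucp map from a matrix product into $P$. Then $\alpha\circ T$ is approximately normal. So is $\beta_{j}\circ\alpha\circ T$, because $\beta_{j}$ is normal, and these maps converge to $T$. For a corner, take $\beta_{j}(x)=exe$ and $\alpha(x)=x+\omega(x)(1-e)$, with $\omega$ a state of $eMe$.
\end{proof}

\begin{proposition}\label{prop:red}
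Suppose that every tracial von Neumann algebra with property (NA) is injective. Then every von Neumann algebra with property (NA) is injective.
\end{proposition}

\begin{proof}
Let $M\subseteq\Bd(\Hs)$ have property (NA). By Lemma \ref{lem:perm} we may treat its semifinite and type III summands separately.

If $M$ is semifinite, fix a faithful normal semifinite trace. The nonzero projections $e$ of finite trace form a net increasing to $1$. Each $eMe$ is injective, by Lemma \ref{lem:perm} and the hypothesis, so there are conditional expectations $E_{e}:\Bd(e\Hs)\to eMe$. A cluster point of the maps $x\mapsto E_{e}(exe)$ is a conditional expectation onto $M$. Thus $M$ is injective.

Now let $M$ be of type III. The algebra $Q=M\overline{\otimes}\Bd(L^{2}(\R))$ is isomorphic to $M$, so it has property (NA). Let $\sigma$ be the modular group of a faithful normal semifinite weight on $M$. The crossed product $P=M\rtimes_{\sigma}\R$ is semifinite, and it is the fixed point algebra in $Q$ of the action $\theta_{t}=\sigma_{t}\otimes\mathrm{Ad}\,R_{t}$, where $(R_{t}\xi)(s)=\xi(s+t)$ \cite[Chapters X and XII]{tak}.

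For $j\geq1$ let $f_{t}\in Q$ be multiplication by $j^{-1/2}1_{[-t,j-t]}$. Then $f_{t}=\theta_{t}(f_{0})$ and $\int f_{t}^{2}\,dt=1$. Define
\begin{equation}
\beta_{j}(x)=\int_{\R}f_{t}\theta_{t}(x)f_{t}\,dt=\int_{\R}\theta_{t}(f_{0}xf_{0})\,dt,\qquad x\in Q.
\end{equation}
This is the compression of the normal representation $x\mapsto\int^{\oplus}\theta_{t}(x)\,dt$ by the isometry $\xi\mapsto(f_{t}\xi)_{t}$. Hence $\beta_{j}$ is normal and ucp, and the second expression shows that its range lies in $P$.

Take $x\in P$, and unit vectors $\xi,\zeta\in L^{2}(\R;\Hs)$ supported in $[-L,L]$. For $j>2L$ the function $t\mapsto\langle xf_{t}\xi,f_{t}\zeta\rangle$ equals $j^{-1}\langle x\xi,\zeta\rangle$ on $[L,j-L]$, vanishes outside $[-L,j+L]$, and is bounded by $j^{-1}\|x\|$. It follows that $\beta_{j}(x)\to x$ ultraweakly. By Lemma \ref{lem:perm} and the semifinite case, $P$ is injective. Averaging the dual action with an invariant mean on $\R$ gives a conditional expectation of $P$ onto a copy of $M$. So $M$ is injective.
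\end{proof}

\section{The Tracial Case}

The bulk of this section is the proof of the following statement.

\begin{theorem}\label{thm:tracial}
A tracial von Neumann algebra with property (NA) is injective.
\end{theorem}

For a non-injective $M$ we will exhibit an inequality that holds for all normal ucp maps on a certain matrix product, and a ucp map that violates it. Subsection 3.1 supplies the inequality and Subsection 3.2 prepares the map. They are combined in Subsection 3.3, after which we deduce Theorem \ref{thm:A}.

\subsection{A Bound for Dominated Functionals}

We need a family of unitary matrices whose use goes back to Voiculescu \cite{voi} and Junge and Pisier \cite{jp}. The group $SL_{3}(\mathbb{Z})$ has property (T) \cite{bhv}. Being infinite and residually finite, it has a sequence of pairwise inequivalent irreducible unitary representations of finite dimensions $d_{j}$. Fix a generating set $t_{1},\dots,t_{m}$ containing the identity, so $m\geq2$, and let $w^{j}_{c}\in\Mat_{d_{j}}$ be the image of $t_{c}$ in the $j$-th representation.

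For $j\neq l$ the unitaries $w^{j}_{c}\otimes\overline{w^{l}_{c}}$ have no common nonzero fixed vector, by Schur's lemma. By property (T) there is a $\kappa>0$, independent of $j$ and $l$, such that every unit vector is moved by at least $\kappa$ by one of them. Since one of them is the identity, the parallelogram law bounds the norm of their sum by $m-2+\sqrt{4-\kappa^{2}}$. We can therefore fix $0<\gamma<1$ such that
\begin{equation}\label{eq:T}
\Big\|\sum_{c=1}^{m}w^{j}_{c}\otimes\overline{w^{l}_{c}}\Big\|\leq\gamma^{2}m\qquad(j\neq l).
\end{equation}

The next lemma is a weighted variant of the compactness argument in \cite{jp}. The factor $\psi(1)$ in its conclusion will allow us to add up infinitely many instances.

\begin{lemma}\label{lem:bound}
Let $(P,\tau)$ be tracial, let $x_{1},\dots,x_{m}\in P$ be contractions, and let $\eta>0$. There is an index $j$ with the following property. If $\psi$ is a positive functional on $\Mat_{d_{j}}\otimes P$ such that $\psi(1\otimes y)\leq\tau(y)$ for all $y\geq0$, then
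\begin{equation}\label{eq:bound}
\re\sum_{c=1}^{m}\psi(w^{j}_{c}\otimes x_{c})\leq\gamma m\,\psi(1)+\eta.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that for every $j$ there is such a functional $\psi_{j}$ violating (\ref{eq:bound}). If $0\leq b\leq1$ in $\Mat_{d_{j}}$, then $0\leq\psi_{j}(b\otimes\cdot)\leq\tau$. The Radon--Nikodym theorem therefore gives positive linear maps $\Psi_{j}:\Mat_{d_{j}}\to P$ with $\Psi_{j}(1)\leq1$ and
\begin{equation}
\psi_{j}(b\otimes y)=\tau(\Psi_{j}(b)y).
\end{equation}
These maps are uniformly bounded. Let $h$ and $a_{c}$ be the ultraweak limits of $\Psi_{j}(1)$ and $\Psi_{j}(w^{j}_{c})$ along a free ultrafilter. Then $h\geq0$ and
\begin{equation}\label{eq:viol}
\re\sum_{c}\tau(a_{c}x_{c})\geq\gamma m\,\tau(h)+\eta.
\end{equation}

Choose $\epsilon>0$ with $\gamma m\epsilon<\eta$. Put $q=h+\epsilon1$ and $\Theta_{j}(b)=q^{-1/4}\Psi_{j}(b)q^{-1/4}$. We claim that the linear functional on $\Mat_{d_{j}}\otimes\Mat_{d_{l}}$ given by
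\begin{equation}
\chi_{jl}(b\otimes\overline{b'})=\tau\big(\Theta_{j}(b)\Theta_{l}(b')^{*}\big)
\end{equation}
is positive. For $b_{1},\dots,b_{p}\in\Mat_{d_{j}}$ and $y_{1},\dots,y_{p}\in P$ we have
\[
\sum_{s,t}\tau\big(y_{s}\Psi_{j}(b_{t}^{*}b_{s})y_{t}^{*}\big)=\psi_{j}\Big(\big(\textstyle\sum_{t}b_{t}\otimes y_{t}\big)^{*}\big(\sum_{s}b_{s}\otimes y_{s}\big)\Big)\geq0.
\]
Hence the matrix $A\in\Mat_{p}(P)$ with entries $A_{st}=\Theta_{j}(b_{t}^{*}b_{s})$ is positive. Let $A'$ be the corresponding matrix for $\Theta_{l}$ and $b'_{1},\dots,b'_{p}\in\Mat_{d_{l}}$. For $z=\sum_{s}b_{s}\otimes\overline{b'_{s}}$ we find
\[
\chi_{jl}(z^{*}z)=\sum_{s,t}\tau(A_{st}A'_{ts})=(\mathrm{Tr}\otimes\tau)(AA')\geq0,
\]
which proves the claim.

Consequently $\|\chi_{jl}\|=\chi_{jl}(1)$, and for $j\neq l$ inequality (\ref{eq:T}) gives
\[
\Big|\sum_{c}\tau\big(\Theta_{j}(w^{j}_{c})\Theta_{l}(w^{l}_{c})^{*}\big)\Big|\leq\gamma^{2}m\,\tau\big(\Theta_{j}(1)\Theta_{l}(1)\big).
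\]
Take the limit along the ultrafilter, first in $l$ and then in $j$. This yields
\begin{equation}\label{eq:two}
\sum_{c}\|q^{-1/4}a_{c}q^{-1/4}\|_{2}^{2}\leq\gamma^{2}m\,\tau(h^{2}q^{-1})\leq\gamma^{2}m\,\tau(q).
\end{equation}
On the other hand, since $x_{c}$ is a contraction,
\begin{equation}\label{eq:three}
\|q^{1/4}x_{c}q^{1/4}\|_{2}^{2}=\tau(q^{1/2}x_{c}^{*}q^{1/2}x_{c})\leq\|q^{1/2}x_{c}^{*}\|_{2}\,\|q^{1/2}x_{c}\|_{2}\leq\tau(q).
\end{equation}
Write $\tau(a_{c}x_{c})=\tau(q^{-1/4}a_{c}q^{-1/4}\cdot q^{1/4}x_{c}q^{1/4})$. By (\ref{eq:two}), (\ref{eq:three}) and the Cauchy--Schwarz inequality,
\[
\sum_{c}|\tau(a_{c}x_{c})|\leq\gamma m\,\tau(q)<\gamma m\,\tau(h)+\eta.
\]
This contradicts (\ref{eq:viol}).
\end{proof}

\subsection{Maps from a Free Group Factor}

For a discrete group $G$, let $L(G)$ be the von Neumann algebra generated by the left regular representation $\lambda$. If $G$ is free, $|g|$ denotes the reduced word length of $g$.

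\begin{lemma}\label{lem:free}
Let $G$ be the free group on $s_{1},\dots,s_{p}$, and let $u$ be a homomorphism from $G$ into the unitary group of a von Neumann algebra $M\subseteq\Bd(\Hs)$. Suppose that $0<r<1$ satisfies
\begin{equation}\label{eq:r}
2r^{2}\Big\|\sum_{i=1}^{p}u(s_{i})\otimes\overline{u(s_{i})}\Big\|_{\min}<1.
\end{equation}
Then there is a normal ucp map $\Phi:L(G)\to M$ with $\Phi(\lambda_{g})=r^{|g|}u(g)$.
\end{lemma}

\begin{proof}
The function $g\mapsto r^{|g|}$ is positive definite \cite[Lemma 1.2]{haa1}. Let $(\pi,\Ks,\zeta)$ be its GNS triple, and put $\sigma=u\otimes\pi$. Let $Y$ be the sum of the $2p$ operators $u(s_{i}^{\pm1})\otimes\overline{u(s_{i}^{\pm1})}$ on $\Hs\otimes\overline{\Hs}$, so that $r^{2}\|Y\|<1$. For $\xi\in\Hs$, a sum over reduced words is bounded by the sum over all words:
\[
\sum_{|g|=l}|\langle u(g)\xi,\xi\rangle|^{2}\leq\langle Y^{l}(\xi\otimes\overline{\xi}),\xi\otimes\overline{\xi}\rangle\leq\|Y\|^{l}\|\xi\|^{4}.
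\]
Hence the positive definite function
\[
g\mapsto\langle\sigma(g)(\xi\otimes\zeta),\xi\otimes\zeta\rangle=r^{|g|}\langle u(g)\xi,\xi\rangle
\]
is square summable. By Godement's theorem \cite[Theorem 13.8.6]{dix}, every square summable positive definite function has the form $\langle\lambda_{g}f,f\rangle$ with $f\in\ell^{2}(G)$. So the cyclic subrepresentation generated by $\xi\otimes\zeta$ is contained in $\lambda$.

These cyclic subspaces together span a dense subspace of $\Hs\otimes\Ks$. Thus $\sigma$ is contained in a multiple of $\lambda$, and extends to a normal representation of $L(G)$. Its compression to $\Hs\otimes\zeta$ is a normal ucp map $\Phi$ with the stated values. By normality the range of $\Phi$ lies in $M$.
\end{proof}

Averaging over many generators will produce operators that are close to $1$ in a given state, but may have a large norm. We cut them down as follows. Let $\vartheta(t)=\min(1,t^{-1/2})$ for $t>0$ and $\vartheta(0)=1$. For an element $X$ of a unital C*-algebra put
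\begin{equation}
F(X)=X\,\vartheta(X^{*}X).
\end{equation}
Then $F(X)$ is a contraction. The operation $F$ commutes with $*$-homomorphisms, and $F(w\otimes X)=w\otimes F(X)$ for unitary $w$.

\begin{lemma}\label{lem:cut}
Let $\varphi$ be a state of a unital C*-algebra, and let $\delta>0$. If both $\varphi((V-1)^{*}(V-1))$ and $\varphi((V-1)(V-1)^{*})$ are at most $\delta^{2}$, then $\re\varphi(F(V))\geq1-\delta$.
\end{lemma}

\begin{proof}
Work in the GNS representation, with cyclic vector $\xi$. Put $f(t)=t\vartheta(t^{2})$ and $\zeta=(\xi,\xi)/\sqrt{2}$, and consider
\[
A=\begin{pmatrix}0&V\\V^{*}&0\end{pmatrix},\qquad f(A)=\begin{pmatrix}0&F(V)\\F(V)^{*}&0\end{pmatrix}.
\]
By assumption $\|(A-1)\zeta\|\leq\delta$. Since $|f(t)-1|\leq|t-1|$ for all real $t$, also $\|(f(A)-1)\zeta\|\leq\delta$. Therefore $\re\varphi(F(V))=\langle f(A)\zeta,\zeta\rangle\geq1-\delta$.
\end{proof}

\subsection{Separation from the Normal Maps}

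Non-injectivity enters through a criterion of Haagerup \cite[Lemma 2.2]{haa2}, which for factors is due to Connes \cite{con}. If $M$ is finite and not injective, then there are a nonzero central projection $e$ and unitaries $u_{1},\dots,u_{n}$ of $eM$ such that
\begin{equation}\label{eq:haa}
\Big\|\sum_{i=1}^{n}u_{i}\otimes\overline{u_{i}}\Big\|_{\min}<n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tracial}]
Let $(M,\tau)$ be tracial and not injective. We show that $M$ fails property (NA). By Lemma \ref{lem:perm} we may replace $M$ by $eM$, and so assume (\ref{eq:haa}) for unitaries of $M$. Necessarily $n\geq2$. Put $\delta=(1-\gamma)/2$. Replacing the $u_{i}$ by the list of all their products of a sufficiently large fixed length, we may assume that
\begin{equation}\label{eq:small}
n>\delta^{-2},\qquad\Big\|\sum_{i=1}^{n}u_{i}\otimes\overline{u_{i}}\Big\|_{\min}<\frac{\delta^{2}n}{2m}.
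\end{equation}
Set $r=(\delta\sqrt{n})^{-1}<1$. Let $G$ be the free group on generators $s_{i,c}$, with $1\leq i\leq n$ and $1\leq c\leq m$, and define $u(s_{i,c})=u_{i}$. By (\ref{eq:small}) condition (\ref{eq:r}) holds, so Lemma \ref{lem:free} provides a map $\Phi:L(G)\to M$.

Represent $M$ on $L^{2}(M,\tau)$, with trace vector $\Omega$. The commutant $M'$ has the faithful normal tracial state $\tau'(y)=\langle y\Omega,\Omega\rangle$. Let $v_{i}\in M'$ be right multiplication by $u_{i}^{*}$. Then
\begin{equation}\label{eq:fix}
u_{i}v_{i}\Omega=u_{i}^{*}v_{i}^{*}\Omega=\Omega.
\end{equation}

\emph{Step 1: the matrix product.} As $G$ is residually finite, it has a decreasing sequence of normal subgroups $G_{k}$ of finite index $n_{k}$ with trivial intersection. Let $\pi_{k}$ be the representation of $G$ on $\ell^{2}(G/G_{k})$. Give $P_{k}=\Mat_{n_{k}}\otimes M'$ the trace $\tau_{k}=\tr\otimes\tau'$, and define contractions
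\begin{equation}
x^{k}_{c}=F\Big(\frac{1}{nr}\sum_{i=1}^{n}\pi_{k}(s_{i,c})\otimes v_{i}\Big)\in P_{k}.
\end{equation}
Apply Lemma \ref{lem:bound} to $(P_{k},\tau_{k})$ and $x^{k}_{1},\dots,x^{k}_{m}$, with $\eta=2^{-k}n_{k}^{-2}\delta$. Call the resulting index $j(k)$. Put
\[
B_{k}=\Mat_{d_{j(k)}}\otimes\Mat_{n_{k}},\qquad B=\prod_{k\geq1}B_{k}.
\]
Since $G$ is free, there is a homomorphism $\rho=(\rho_{k})_{k}$ from $G$ into the unitary group of $B$ with
\begin{equation}
\rho_{k}(s_{i,c})=w^{j(k)}_{c}\otimes\pi_{k}(s_{i,c}).
\end{equation}
In $B\otimes_{\min}M'$ define
\begin{equation}
V_{c}=\frac{1}{nr}\sum_{i=1}^{n}\rho(s_{i,c})\otimes v_{i},\qquad Z=\sum_{c=1}^{m}F(V_{c}).
\end{equation}
The matrix $w^{j(k)}_{c}$ does not depend on $i$. Hence the $k$-th component of $Z$ is
\begin{equation}\label{eq:Zk}
Z_{k}=\sum_{c=1}^{m}w^{j(k)}_{c}\otimes x^{k}_{c}.
\end{equation}
For any ucp map $S:B\to M$ we write $\varphi_{S}(z)=\langle(S\times\id)(z)\Omega,\Omega\rangle$, where $z\in B\odot M'$.

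\emph{Step 2: an inequality for approximately normal maps.} First let $S:B\to M$ be normal and ucp. By (\ref{eq:sum}), $\varphi_{S}$ extends to a state of $B\otimes_{\min}M'$ of the form $z\mapsto\sum_{k}\psi_{k}(z_{k})$. Here $\psi_{k}$ is a positive functional on $B_{k}\otimes M'=\Mat_{d_{j(k)}}\otimes P_{k}$, and $\sum_{k}\psi_{k}(1)=1$. For positive $y\in M'$,
\[
\psi_{k}(1\otimes1\otimes y)=\langle S(1_{k})y\Omega,\Omega\rangle\leq\tau'(y).
\]
If $Y\in P_{k}$ is positive, then $1\otimes(\tr\otimes\id)(Y)$ is the average of the conjugates of $Y$ by the $n_{k}^{2}$ Weyl unitaries of $\Mat_{n_{k}}$. One of these conjugates is $Y$ itself, so $Y\leq n_{k}^{2}\,1\otimes(\tr\otimes\id)(Y)$. It follows that $\psi_{k}(1\otimes Y)\leq n_{k}^{2}\tau_{k}(Y)$.

We can thus apply (\ref{eq:bound}) to $n_{k}^{-2}\psi_{k}$. In view of (\ref{eq:Zk}) this gives $\re\psi_{k}(Z_{k})\leq\gamma m\,\psi_{k}(1)+2^{-k}\delta$. Summing over $k$, we obtain
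\begin{equation}\label{eq:upper}
\re\varphi_{S}(Z)\leq\gamma m+\delta.
\end{equation}
Now let $S$ be a limit of normal ucp maps $S_{\nu}$. The states $\varphi_{S_{\nu}}$ converge to $\varphi_{S}$ on the dense subalgebra $B\odot M'$. Hence $\varphi_{S}$ extends to a state of $B\otimes_{\min}M'$, which is their weak* limit. So (\ref{eq:upper}) holds for every approximately normal $S$.

\emph{Step 3: a map that violates the inequality.} Let $\Pi$ be the quotient map from $B$ onto the tracial ultraproduct of the $B_{k}$ along a free ultrafilter. If $g\in G$ is not the identity, then $|\tr\,\rho_{k}(g)|\leq|\tr\,\pi_{k}(g)|=0$ for large $k$. The unitaries $\Pi(\rho(g))$ therefore generate a copy of $L(G)$, in which they correspond to the $\lambda_{g}$. Let $E$ be the trace preserving conditional expectation onto this copy. The ucp map $T=\Phi\circ E\circ\Pi:B\to M$ satisfies
\begin{equation}\label{eq:values}
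T(\rho(g))=r^{|g|}u(g).
\end{equation}

Fix $c$ and write $U_{i}=\rho(s_{i,c})\otimes v_{i}$. By (\ref{eq:values}) and (\ref{eq:fix}), $\varphi_{T}(U_{i})=\varphi_{T}(U_{i}^{*})=r$. For $i\neq l$ we find
\[
\varphi_{T}(U_{i}^{*}U_{l})=r^{2}\langle u_{l}v_{l}\Omega,u_{i}v_{i}\Omega\rangle=r^{2},\qquad
\varphi_{T}(U_{i}U_{l}^{*})=r^{2}\langle u_{l}^{*}v_{l}^{*}\Omega,u_{i}^{*}v_{i}^{*}\Omega\rangle=r^{2}.
\]
Consequently $\varphi_{T}(V_{c})=\varphi_{T}(V_{c}^{*})=1$, and
\[
\varphi_{T}\big((V_{c}-1)^{*}(V_{c}-1)\big)=\frac{n+n(n-1)r^{2}}{n^{2}r^{2}}-1\leq\frac{1}{nr^{2}}=\delta^{2}.
\]
The same bound holds for $\varphi_{T}((V_{c}-1)(V_{c}-1)^{*})$.

Suppose that $T$ is approximately normal. By Step 2, $\varphi_{T}$ extends to a state of $B\otimes_{\min}M'$, and Lemma \ref{lem:cut} gives
\[
\re\varphi_{T}(Z)\geq(1-\delta)m=\gamma m+\delta m.
\]
As $m\geq2$, this contradicts (\ref{eq:upper}). So $M$ does not have property (NA).
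\end{proof}

\subsection{Arbitrary von Neumann Algebras}

By Theorem \ref{thm:tracial} and Proposition \ref{prop:red}, every von Neumann algebra with property (NA) is injective. The first main theorem now follows.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume (3). A subhomogeneous algebra is nuclear as a C*-algebra. An injective von Neumann algebra is semidiscrete, that is, its identity map is weakly nuclear \cite[Section 9.3]{bo}. In either case every ucp map $N\to M$ is weakly nuclear, and (1) follows from Lemma \ref{lem:nuclear}. In either case also $\nor=\min$ on $N\odot M$ \cite{el}, which gives (2).

For the converses, let $N$ not be subhomogeneous. If (1) holds, then $M$ has property (NA) by Lemma \ref{lem:retract}, so $M$ is injective.

Suppose that (2) holds, and let $M\subseteq\Bd(\Hs)$. Let $T:B\to M'$ be a ucp map on a matrix product, and take $\iota$ and $E$ as in Lemma \ref{lem:retract}. The Stinespring construction dilates $(T\circ E)\times\id:N\odot M\to\Bd(\Hs)$ to a commuting pair of representations in which that of $M$ is normal. For $z\in B\odot M$ we therefore have
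\[
\|(T\times\id)(z)\|\leq\|(\iota\otimes\id)(z)\|_{\nor}=\|(\iota\otimes\id)(z)\|_{\bin}\leq\|z\|_{\min}.
\]
The last inequality holds because the nondegenerate part of a normal representation of $B$ decomposes along the projections $1_{k}$. By Lemma \ref{lem:nuclear}, $T$ is approximately normal. Thus $M'$ has property (NA) and is injective, and hence so is $M$.

The final assertion follows because $\bin=\min$ on $\Bd(\ell^{2})\odot M$.
\end{proof}

Theorem \ref{thm:A} contains the result of Awazu and Roydor mentioned in Subsection 1.2. Indeed, let $A$ be a unital exact C*-algebra with the local lifting property. Then $\max=\min$ on $\Bd(\ell^{2})\odot A$ \cite{kir}. Since exact C*-algebras are locally reflexive \cite[Chapter 9]{bo}, it follows that $\nor=\min$ on $\Bd(\ell^{2})\odot A^{**}$. So $A^{**}$ is injective, and $A$ is nuclear.

\section{Operational Independence}

We return to subsystems. Subsection 4.1 identifies the operations on $M$ that can be carried out while leaving $M'$ untouched. Subsection 4.2 combines this with Theorem \ref{thm:A}, and Subsection 4.3 considers normal operations.

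\subsection{Inner Maps}

The following lemma is known in substance (compare \cite{min,adh} and the proof of \cite[Theorem 2.1]{mag}). We include a proof of the form that we need. Recall that a ucp map that fixes a C*-subalgebra pointwise is a bimodule map over that subalgebra.

\begin{lemma}\label{lem:inner}
A ucp map $T$ on $M\subseteq\Bd(\Hs)$ is approximately inner if and only if it extends to a ucp map $\widetilde{T}$ on $\Bd(\Hs)$ that fixes $M'$ pointwise.
\end{lemma}

\begin{proof}
An inner map extends to $\Bd(\Hs)$ by the same formula, and this extension fixes $M'$. If $T$ is approximately inner, a cluster point of such extensions gives $\widetilde{T}$.

Conversely, let $\widetilde{T}$ be given. Let $\mathcal{C}$ be the convex cone of maps $x\mapsto\sum_{i}a_{i}^{*}xa_{i}$ on $M$, with finitely many $a_{i}\in M$ and no normalization. Suppose that $T$ is not in the closure of $\mathcal{C}$ for pointwise strong convergence. By the Hahn--Banach theorem there are $p\geq1$, a self-adjoint $z\in M\otimes\Mat_{p}$ and $\xi\in\Hs^{p}$ such that $\langle(S\otimes\id)(z)\xi,\xi\rangle$ is nonnegative for all $S\in\mathcal{C}$ and negative for $S=T$. Let $e\in M'\otimes\Mat_{p}$ be the projection onto the closure of $(M\otimes1)\xi$. The first condition says that $eze\geq0$. Hence
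\[
e\,(T\otimes\id)(z)\,e=(\widetilde{T}\otimes\id)(eze)\geq0.
\]
Since $e\xi=\xi$, this contradicts the second condition.

So there is a net $S_{\nu}$ in $\mathcal{C}$ converging to $T$ pointwise strongly. It remains to normalize. Write $S_{\nu}(x)=A_{\nu}^{*}(x\otimes1)A_{\nu}$ for a column $A_{\nu}$ over $M$. Then $h_{\nu}=A_{\nu}^{*}A_{\nu}\to1$ strongly. Put $b_{\nu}=\vartheta(h_{\nu})$ and $c_{\nu}=(1-b_{\nu}h_{\nu}b_{\nu})^{1/2}$, with $\vartheta$ as in Subsection 3.2. The map
\[
S'_{\nu}(x)=b_{\nu}S_{\nu}(x)b_{\nu}+c_{\nu}xc_{\nu}
\]
is inner. For $\xi\in\Hs$, functional calculus gives
\[
\|A_{\nu}(1-b_{\nu})\xi\|\leq\|(h_{\nu}-1)\xi\|,\qquad\|c_{\nu}\xi\|^{2}\leq\|(h_{\nu}-1)\xi\|\,\|\xi\|,
\]
while $\|A_{\nu}\xi\|\to\|\xi\|$. Thus $S'_{\nu}(x)-S_{\nu}(x)\to0$ weakly. As the $S'_{\nu}$ are contractions, $S'_{\nu}(x)\to T(x)$ ultraweakly.
\end{proof}

\subsection{An Algebra and Its Commutant}

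\begin{proof}[Proof of Theorem \ref{thm:B}]
The implication (1)$\Rightarrow$(2) is due to Effros and Lance \cite{el}, given that injective factors are semidiscrete. The minimal tensor product of two ucp maps is ucp, and it is faithful if both maps are \cite[Proposition 9]{rs}. This gives (2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(4) is trivial, and (4)$\Rightarrow$(5) follows from Arveson's extension theorem. For (5)$\Rightarrow$(6), extend a given ucp map on $M$ jointly with the identity of $M'$, and apply Lemma \ref{lem:inner}.

Finally assume (6). Inner maps fix the centre of $M$ pointwise, and therefore so does every ucp map on $M$. Applying this to $x\mapsto\omega(x)1$, for a state $\omega$, shows that $M$ is a factor. Inner maps are normal, so every ucp map $M\to M$ is approximately normal. By Theorem \ref{thm:A}, $M$ is injective or subhomogeneous, and in the second case it is injective as well.
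\end{proof}

In particular, for a non-injective factor $M$ the pair $(M,M')$ is C*-independent, but not operationally C*-independent in $C^{*}(M,M')$ or in $\Bd(\Hs)$. The argument also applies to some pairs that are not each other's commutants.

\begin{corollary}\label{cor:pairs}
Let $M_{1},M_{2}\subseteq\Bd(\Hs)$ be commuting von Neumann algebras, and suppose that there is a normal conditional expectation $E:M_{2}'\to M_{1}$. Then $(M_{1},M_{2})$ is operationally C*-independent in $\Bd(\Hs)$ if and only if it is C*-independent in the product sense.
\end{corollary}

\begin{proof}
Sufficiency is proved as in Theorem \ref{thm:B}. Conversely, let $T$ be a ucp map on $M_{1}$, and let $\widetilde{T}$ be a ucp extension to $\Bd(\Hs)$ fixing $M_{2}$ pointwise. Being an $M_{2}$-bimodule map, $\widetilde{T}$ leaves $M_{2}'$ invariant. By Lemma \ref{lem:inner} its restriction to $M_{2}'$ is a limit of inner maps $S_{\nu}$. The normal ucp maps $E\circ S_{\nu}|_{M_{1}}$ then converge to $T$. By Theorem \ref{thm:A}, $M_{1}$ is injective, so multiplication $M_{1}\odot M_{2}\to\Bd(\Hs)$ is contractive for the minimal norm.

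For a state $\omega$ of $M_{2}$, a joint extension of $\id_{M_{1}}$ and $\omega(\cdot)1$ sends $\sum_{i}x_{i}y_{i}$ to $\sum_{i}\omega(y_{i})x_{i}$, where $x_{i}\in M_{1}$ and $y_{i}\in M_{2}$. Hence multiplication is one-to-one on $M_{1}\odot M_{2}$. It therefore induces a C*-norm that is at most the minimal one, and so equals it.
\end{proof}

\subsection{Normal Operations}

There are two ways to restrict the definition of operational independence to normal operations, and neither characterizes injectivity. The first is the W*-version of R\'edei and Summers, in which the joint extension has to be normal too. This is a stronger condition, and its meaning for $(M,M')$ is easily found.

\begin{proposition}\label{prop:typeI}
The pair $(M,M')$ is operationally W*-independent in $\Bd(\Hs)$ if and only if $M$ is a factor of type I. In that case it is so in the product sense.
\end{proposition}

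\begin{proof}
For a type I factor we have $\Bd(\Hs)=M\overline{\otimes}M'$, and we can take tensor products of normal ucp maps \cite[Proposition 9]{rs}. Conversely, let $\omega$ be a normal state of $M$, and let $T$ be a normal joint extension of $\omega(\cdot)1$ and $\id_{M'}$. These two maps must agree on the centre, so $M$ is a factor. We have $T(xy)=\omega(x)y$ for $x\in M$ and $y\in M'$, and such products span an ultraweakly dense subspace of $\Bd(\Hs)$. So $T$ is a normal conditional expectation onto $M'$. The range of a normal conditional expectation on a type I algebra is of type I \cite{tom}. Hence $M'$ and $M$ are of type I.
\end{proof}

The second way is to ask that normal operations have joint extensions, which need not be normal. This is a weaker condition.

\begin{proposition}\label{prop:ec}
There is a non-injective $\mathrm{II}_{1}$ factor with separable predual on which every normal ucp map is approximately inner.
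\end{proposition}

\begin{proof}
Every $\mathrm{II}_{1}$ factor with separable predual embeds in an existentially closed one with separable predual \cite{fghs}. Let $M$ be such a factor containing $L(\mathbb{F}_{2})$. Then $M$ is not injective. Existential closedness has the following consequence. If $(P,\tau)$ is a tracial extension of $M$ and $a\in P$, then any finitely many of the numbers $\tau(a^{*}xay)$, with $x,y\in M$, can be approximated simultaneously by $\tau(b^{*}xby)$ for some $b\in M$.

Let $T$ be a normal ucp map on $M$. There are a Hilbert $M$-bimodule $\Ks$ and a vector $\xi\in\Ks$ with $\langle x\xi y,\xi\rangle=\tau(T(x)y)$. Shlyakhtenko's construction \cite{shl}, applied to $\Ks\oplus\overline{\Ks}$, gives a tracial extension $P$ of $M$ such that $\Ks$ is a sub-bimodule of $L^{2}(P)$. Approximate $\xi$ by elements $a\in P$, and then replace these by elements $b\in M$. With $M$ acting on $L^{2}(M)$, we see that $xy\mapsto\langle T(x)y\Omega,\Omega\rangle$, for $x\in M$ and $y\in M'$, is a pointwise limit of the vector functionals of vectors $b\Omega$, whose norms tend to $1$. It therefore defines a state of $C^{*}(M,M')$.

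Let $(\pi,\zeta)$ be its GNS representation. The isometry $W:y\Omega\mapsto\pi(y)\zeta$, $y\in M'$, satisfies $W^{*}\pi(xy)W=T(x)y$. Extend the ucp map $W^{*}\pi(\cdot)W$ to $\Bd(L^{2}(M))$ by Arveson's theorem, and apply Lemma \ref{lem:inner}.
\end{proof}

The commutant of this factor on $L^{2}(M)$ is anti-isomorphic to $M$, so it has the same property. Composing the extensions from Lemma \ref{lem:inner}, any two normal operations on $M$ and $M'$ have a joint extension. By Theorem \ref{thm:B}, some pair of operations has none.

\section{Summary}

The density of normal states has an analogue for ucp maps $N\to M$ only in the two classical cases, where $M$ is injective or $N$ is subhomogeneous (Theorem \ref{thm:A}). For a non-injective tracial algebra we constructed a map that is not approximately normal. It factors through a free group factor, but it does not require $M$ to contain one, or to embed in an ultraproduct of matrix algebras.

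For a von Neumann algebra and its commutant, the independence notions considered here fall into three strictly nested classes. C*-independence holds exactly for factors. Operational C*-independence, with or without the product condition, holds exactly for injective factors (Theorem \ref{thm:B}). Operational W*-independence, with or without the product condition, holds exactly for type I factors (Proposition \ref{prop:typeI}). On a separable Hilbert space the middle class consists of the hyperfinite factors, so hyperfiniteness is characterized by the joint implementability of operations. Non-normal operations cannot be omitted from this characterization (Proposition \ref{prop:ec}).

We have not decided whether operational C*-independence implies independence in the product sense for every commuting pair of von Neumann algebras. Our proof of Corollary \ref{cor:pairs} needs the normal conditional expectation, and we do not know whether that hypothesis can be dropped.

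\end{document}
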